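# A SHORT PROOF OF THE OPTIMAL RATE OF CONVERGENCE FOR NONPARAMETRIC CHANGE-POINT ESTIMATORS

Claude

*Autonomous unpublished manuscript*

Suppose that the marginal law of $n$ dependent observations switches from $P_n$ to $Q_n$ at time $n\theta$. Ben Hariz, Wylie and Zhang showed that estimators of $\theta$ based on seminorms of empirical measures converge at the rate $1/n$, even under long-range and nonstationary dependence, and they gave rates for changes that shrink with $n$. We derive their two theorems from one deterministic inequality and one elementary maximal inequality, with no preliminary proof of consistency. In the second theorem the bracketing number is replaced by its square root. We also show that a condition on the brackets, used tacitly in the original proof, cannot be omitted.

**1. Introduction.** A standard way to locate a change in distribution is to split the sample at every possible point and choose the split at which the two empirical measures differ most. For independent data this approach was studied by Carlstein [4]. Dümbgen [5] extended it to random seminorms and obtained the rate $O_p(n^{-1})$, and Ferger [6] proved tail bounds for related estimators.

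For dependent data with a change in the mean, rates that allow long memory were obtained by Lavielle and Moulines [8] for least squares and by Ben Hariz and Wylie [1] for cumulative sums. The nonparametric problem was solved by Ben Hariz, Wylie and Zhang [3], following their note [2]. Change-points near the ends of the sample were later treated in [10].

The proof in [3], of which we know no later simplification, has two stages. Consistency is proved first, using shells near the ends of the sample. The rate then comes from a Taylor expansion of the weight, an oscillation bound for the weighted empirical bridge and a second system of shells. Both stages rest on a maximal inequality of Móricz [9], and for uncountable families of functions each stage needs its own projection argument.

In this paper we give a proof in one stage. An exact identity compares any split, near or far, with the true one. The weight is removed by monotonicity and concavity, so the weighted bridge never has to be estimated. Bracketing is used once, on a sum over a nonrandom block. Both theorems of [3] then follow from the same finite-sample bound, and no outside result is needed beyond the inequalities of Markov, Minkowski and Cauchy–Schwarz.

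Several ingredients are borrowed. Subtracting a multiple of the statistic at the true change-point is the device behind (4.26) of [3]. Our point is that, applied to the unweighted statistic, it gives a global inequality that can replace both stages. Lemma 2 below is a known type of Hájek–Rényi inequality (compare [7, 8]), and we prove it by the bisection method of [9, 11]. The bracketing step is the classical one from the Glivenko–Cantelli theorem ([12], Section 2.4).

**2. Main results.** Let $X_1,\ldots,X_n$ take values in a measurable space $E$, with a joint law that may depend on $n$. Fix $0<\theta<1$ and put $m=[n\theta]$ and $\theta_n=m/n$. The law $\mathscr L(X_i)$ is $P_n$ for $i\le m$ and $Q_n$ for $i>m$. Given $0\le\gamma<1$ and a possibly random seminorm $N$ on the finite signed measures on $E$, define

$$
D_k=\left[\frac kn\left(1-\frac kn\right)\right]^{1-\gamma}\left(\frac1k\sum_{i\le k}\delta_{X_i}-\frac1{n-k}\sum_{i>k}\delta_{X_i}\right),\qquad 1\le k<n.
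$$

The estimator is $\hat\theta_n=\hat k/n$, where $\hat k$ is the smallest maximizer of $N(D_k)$.

We write $\nu(f)=\int f\,d\nu$ and $\|f\|=\sup_n(P_n(f^2)+Q_n(f^2))^{1/2}$, and $\|\cdot\|_2$ is the norm of $L^2(\mathbb P)$. A *block* is a set of consecutive indices. Dependence is measured through a nonrandom family $\mathcal F$ of measurable functions.

ASSUMPTION 1. For some $C_0,\rho>0$, all $f\in\mathcal F$, all $n$ and all $1\le i<j\le n$,

$$
|\operatorname{corr}(f(X_i),f(X_j))|\le C_0(j-i)^{-\rho}.
$$

Correlation with a constant is taken to be zero.

Fix any $\epsilon\in(0,1)$ and set

$$
\bar\rho=\min(1-\epsilon,\rho),\qquad H=1-\bar\rho/2,\qquad a_n=n^{-\bar\rho/2}(1+\mathbb 1_{\gamma=H}\ln n)+n^{\gamma-1}.
$$

Then $1/2<H<1$ and $a_n\to0$. For a function $g$, let $v(g)\in[0,\infty]$ be the least constant such that

$$
\Big\|\sum_{i\in I}[g(X_i)-\mathbb Eg(X_i)]\Big\|_2\le v(g)|I|^H
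$$

for all $n$ and all blocks $I$. Under Assumption 1, the variance of $\sum_{i\in I}f(X_i)$ is at most $\|f\|^2|I|(1+2C_0\sum_{j=1}^{|I|}j^{-\bar\rho})$. Hence

$$
v(f)\le C_1\|f\|\quad\text{for }f\in\mathcal F,\qquad\text{where } C_1^2=1+2C_0/(1-\bar\rho). \tag{2.1}
$$

The size of the change is described by positive numbers $b_n$ such that

$$
\mathbb P(N(P_n-Q_n)>b_n)\to1. \tag{2.2}
$$

The first result is Theorem 1 of [3].

THEOREM 1. *Let $\mathcal F$ be countable and satisfy Assumption 1. Suppose that $N(\nu)\le\sum_{f\in\mathcal F}d(f)|\nu(f)|$, with positive constants $d(f)$ such that $\sum_{f\in\mathcal F}d(f)\|f\|<\infty$. If* (2.2) *holds and $b_n^{-1}a_n\to0$, then*

$$
\hat\theta_n-\theta=O_p(n^{-1}b_n^{-2/\bar\rho}).
$$

For the second result, fix a norm $\|\cdot\|_X$ with $\|g\|_X\ge\sup_n(P_n(|g|)+Q_n(|g|))$. An $\varepsilon$-bracket is a set $[l,u]=\{f:l\le f\le u\}$ with $\|u-l\|_X\le\varepsilon$.

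ASSUMPTION 2. There is $A<\infty$ such that, for every $\varepsilon>0$, the family $\mathcal F$ is covered by finitely many $\varepsilon$-brackets $[l,u]$ with $v(l),v(u)\le A$. The least number of such brackets is denoted by $K(\varepsilon)$.

The condition on $l$ and $u$ is not written in Assumption 2 of [3], but the proof there relies on it. In Section 4.1 of that paper the brackets are $[f_i-\Delta_i,f_i+\Delta_i]$ with $(f_i,\Delta_i)\in\mathcal F\times\mathcal F$. The maximal inequality is applied to both functions, and in (4.38) their norms are bounded by $\sup_{\mathcal F}\|f\|$. By (2.1), such brackets meet our condition with $A=2C_1\sup_{\mathcal F}\|f\|$. Section 3 shows that the theorem is false if the end points are left unrestricted.

THEOREM 2. *Let $\mathcal F$ satisfy Assumption 2 and $\sup_{f\in\mathcal F}\|f\|<\infty$, and suppose that $N(\nu)\le\sup_{f\in\mathcal F}|\nu(f)|$. Let $\varepsilon_n>0$ tend to zero and put $K_n=K(b_n\varepsilon_n)$. If* (2.2) *holds and $b_n^{-1}K_n^{1/2}a_n\to0$, then*

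$$
\hat\theta_n-\theta=O_p\big(n^{-1}[b_n^{-1}K_n^{1/2}]^{2/\bar\rho}\big).
$$

Theorem 2 of [3] has $K_n$ in place of $K_n^{1/2}$ in both the hypothesis and the conclusion, and therefore follows. The next statement contains Corollaries 1 and 2 of [3].

COROLLARY 1. *Let $N$ and $\mathcal F$ be as in either theorem. If* (2.2) *holds with $b_n\ge b>0$, then $\hat\theta_n-\theta=O_p(n^{-1})$. Here the constant $A$ in Assumption 2 may depend on $\varepsilon$.*

REMARK 1. Assumption 1 is used only through (2.1). For bounded $b_n$, the proofs therefore also cover the variant in Remark 2 of [3], where a bound on $v$ is assumed directly.

REMARK 2. Let $\mathcal F=\{\mathbb 1_{\cdot<x}:x\in\mathbb R\}$, and let the two laws be fixed. The usual brackets have end points that are bounded pointwise limits of members of $\mathcal F$, and a bound on $v$ passes to such limits. Thus Assumption 1 implies Assumption 2, and Corollary 1 applies to the Kolmogorov–Smirnov and $L^p$ estimators.

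The idea of the proof is as follows. To the left of $m$, the mean of the unweighted statistic is proportional to $k$. Subtracting $k/m$ times its value at $m$ removes this mean, and it also removes every observation after $m$. What remains is the noise in the blocks $\{1,\ldots,k\}$ and $\{k+1,\ldots,m\}$. The first block accounts for the condition on $a_n$, and the second for the rate.

**3. Counterexamples.** This section is not used in the proofs. In both examples $N(\nu)=\sup_{\mathcal F}|\nu(f)|$ and $\|g\|_X=\sup_n(P_n(|g|)+Q_n(|g|))$. Assumption 1 holds, $\sup_{\mathcal F}\|f\|$ is finite, $N(P_n-Q_n)$ is a positive constant and all unrestricted bracketing numbers are finite. Theorem 2 of [3], read with unrestricted brackets and with $\varepsilon_n\to0$ slowly enough, would then give consistency. Yet the estimator is inconsistent. In the first example the brackets lack decay of correlations, and in the second they lack bounded second moments.

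EXAMPLE 1. Let $X_i=(B_i,Z,\xi_{i1},\xi_{i2},\ldots)$, where the variables $B_i$, $Z$ and $\xi_{ip}$ are all independent. Here $Z$ is uniform on $(0,1]$, the $\xi_{ip}$ are symmetric signs, and $B_i$ is Bernoulli with mean $1/3$ before the change and $2/3$ after it. Writing $x=(y,z,s_1,s_2,\ldots)$, let $\mathcal F$ consist of the coordinate $y$ and the functions

$$
f_{p,j}(x)=s_p\mathbb 1_{(j-1)/p<z\le j/p},\qquad 1\le j\le p.
$$

For each $f\in\mathcal F$ the $f(X_i)$ are uncorrelated, and $N(P_n-Q_n)=1/3$. Given an integer $q$, put $u_c=\mathbb 1_{(c-1)/q<z\le(c+1)/q}$ for $1\le c\le q$. The brackets $[-u_c,u_c]$ have size at most $8/q$ and cover all $f_{p,j}$ with $p\ge q$. Only finitely many functions remain.

Almost surely, for each $k$ there is a $p$ with $\xi_{ip}=1$ for $i\le k$ and $\xi_{ip}=-1$ for $k<i\le n$. For $j=\lceil pZ\rceil$ we get $D_k(f_{p,j})=2[\frac kn(1-\frac kn)]^{1-\gamma}$. This equals $N(D_k)$, since $|f|\le1$ for all $f\in\mathcal F$. Hence $\hat\theta_n\to1/2$, whatever the value of $\theta$.

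EXAMPLE 2. Take $\theta=1/2$, $\gamma=0$ and $X_i=(\mathbb 1_{i>m},n,J_i)$, where the $J_i$ are independent and uniform on $\{1,\ldots,n^2\}$. Let $\mathcal F$ consist of the coordinate $x_1$ and the functions

$$
f_{p,j}(x)=p\,\mathbb 1_{x_2=p,\ x_3=j},\qquad 1\le j\le p.
$$

Then $\|f\|\le\sqrt2$ on $\mathcal F$, and $N(P_n-Q_n)=1$. Let $u_c$ be the sum of the $f_{p,j}$ with $p\ge q$ and $j\equiv c\pmod q$. The $q$ brackets $[0,u_c]$ have size at most $4/q$ and cover all but finitely many members of $\mathcal F$.

With probability tending to $1/(3e)$, exactly one index $i$ has $J_i\le n$, and this index is at most $n/3$. On that event $D_k(f_{n,J_i})=\mathbb 1_{k\ge i}-k/n$, the other $f_{p,j}$ vanish on the sample, and $|D_k(x_1)|\le1/4$. So $\hat\theta_n=i/n\le1/3$.

**4. Proofs.** Until Section 4.2, $n$ is fixed, $m$ is any integer with $1\le m<n$, and $\theta_n=m/n$. The letter $C$ denotes constants that depend only on $\gamma$ and $\bar\rho$. Empty maxima are zero. Put

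$$
Y_i=\delta_{X_i}-\mathscr L(X_i),\qquad S_I=\sum_{i\in I}Y_i,\qquad S_k=\sum_{i\le k}Y_i,\qquad \kappa_n=(1-\gamma)\theta_n(1-\theta_n).
$$

For a real number $L>0$, define

$$
U=\max_{1\le k\le n}\frac{N(S_k)}{n^{1-\gamma}k^\gamma},\qquad V=\max_{0\le k\le m-L}\frac{N(S_m-S_k)}{m-k}. \tag{4.1}
$$

The first lemma holds for every realization of the sample and of $N$.

LEMMA 1. *If $N(D_k)\ge N(D_m)$ for some $1\le k\le m-L$, then*

$$
\kappa_nN(P_n-Q_n)\le3U+V.
$$

PROOF. Let $t=k/m\in(0,1)$ and consider the unweighted statistic

$$
T_j=\left[\frac jn\left(1-\frac jn\right)\right]^{\gamma}D_j=\frac1n\sum_{i\le j}\delta_{X_i}-\frac j{n^2}\sum_{i\le n}\delta_{X_i}.
$$

Since $1-k/n\ge1-m/n$, the hypothesis gives $N(T_k)\ge t^\gamma N(T_m)$. In $T_k-tT_m$ the sums over the whole sample cancel, and so do the means. Thus

$$
n(T_k-tT_m)=S_k-tS_m=(1-t)S_k-t(S_m-S_k).
$$

By (4.1), $N(S_k)\le nt^\gamma U$ and $N(S_m-S_k)\le n(1-t)V$. As $t\le t^\gamma$, we obtain

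$$
(t^\gamma-t)N(T_m)\le N(T_k-tT_m)\le t^\gamma(1-t)(U+V).
$$

Concavity gives $1-t^{1-\gamma}\ge(1-\gamma)(1-t)$. Dividing by $t^\gamma(1-t)$ therefore yields

$$
(1-\gamma)N(T_m)\le U+V.
$$

Finally, $\theta_n(1-\theta_n)(P_n-Q_n)=T_m-(S_m-\theta_nS_n)/n$, and the last term has seminorm at most $2U$. $\square$

The second lemma will control both maxima in (4.1).

LEMMA 2. *Let $N_0$ be a seminorm and let $Z_1,\ldots,Z_p$ be random signed measures with $\|N_0(\sum_{i\in I}Z_i)\|_2\le\sigma|I|^H$ for every block $I$. Then, for $\beta\ge0$ and $L>0$,*

$$
\mathbb E\max_{L\le k\le p}\frac{N_0(Z_1+\cdots+Z_k)}{k^\beta}\le C\sigma\sum_{j\ge0:\ L/2<2^j\le p}2^{j(H-\beta)}.
$$

PROOF. Let $M_I$ be the maximum of $N_0(\sum_{i\in J}Z_i)$ over the initial segments $J$ of a block $I$, and let $\mu_j=\max_{|I|\le2^j}\|M_I\|_2$. A block $I$ of length at most $2^{j+1}$ splits into consecutive, possibly empty, blocks $I'$ and $I''$ of length at most $2^j$. Then

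$$
M_I\le N_0\Big(\sum_{i\in I'}Z_i\Big)+\max(M_{I'},M_{I''}).
$$

Using $\max(x,y)^2\le x^2+y^2$, we get $\mu_{j+1}\le\sigma2^{jH}+\sqrt2\,\mu_j$. Since $\mu_0\le\sigma$ and $0<2^H-\sqrt2<1$, induction gives

$$
\mu_j\le\frac{\sigma2^{jH}}{2^H-\sqrt2}.
$$

The indices $2^j\le k<2^{j+1}$ contribute at most $2^{-j\beta}\mu_{j+1}$ to the expectation, and they occur only if $L/2<2^j\le p$. Summing over $j$ proves the lemma. $\square$

4.1. *A finite-sample bound.*

PROPOSITION 1. *Suppose that a nonrandom seminorm $N_0$ and constants $\sigma,\eta\ge0$ satisfy*

$$
N(S_I)\le N_0(S_I)+\eta|I|,\qquad\|N_0(S_I)\|_2\le\sigma|I|^H \tag{4.2}
$$

*for every block $I$. Then, for all $L,b>0$ with $8\eta\le\kappa_nb$,*

$$
\mathbb P(|\hat k-m|\ge L)\le\mathbb P(N(P_n-Q_n)\le b)+\frac{C\sigma}{\kappa_nb}\big(a_n+L^{-\bar\rho/2}\big). \tag{4.3}
$$

PROOF. Define $U_0$ and $V_0$ by (4.1) with $N_0$ in place of $N$. Then $U\le U_0+\eta$ and $V\le V_0+\eta$. Apply Lemma 2 to $Y_1,\ldots,Y_n$ with $\beta=\gamma$ and lower limit 1, and to $Y_m,\ldots,Y_1$ with $\beta=1$ and lower limit $L$. This gives

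$$
\mathbb EU_0\le C\sigma n^{\gamma-1}\sum_{1\le2^j\le n}2^{j(H-\gamma)}\le C\sigma a_n,\qquad
\mathbb EV_0\le C\sigma\sum_{2^j>L/2}2^{-j\bar\rho/2}\le C\sigma L^{-\bar\rho/2}.
$$

Here the first sum is $O(n^{H-\gamma})$, $O(1+\ln n)$ or $O(1)$ according as $\gamma<H$, $\gamma=H$ or $\gamma>H$.

If $\hat k\le m-L$ and $N(P_n-Q_n)>b$, then Lemma 1 gives

$$
3U_0+V_0\ge\kappa_nb-4\eta\ge\kappa_nb/2.
$$

By Markov's inequality, the probability of this event is bounded by the last term of (4.3).

Reversing the order of the sample exchanges $P_n$ with $Q_n$, replaces $m$ by $n-m$ and replaces $D_k$ by $-D_{n-k}$. It preserves $\kappa_n$ and (4.2). Since Lemma 1 does not depend on how ties are broken, the same bound holds for $\hat k\ge m+L$. $\square$

4.2. *Proof of Theorem* 1. Take $N_0(\nu)=\sum_fd(f)|\nu(f)|$ and $\eta=0$. By Minkowski's inequality and (2.1), condition (4.2) holds with $\sigma=C_1\sum_fd(f)\|f\|$. In particular, $N_0$ is almost surely finite on every $S_I$. Choosing $b=b_n$ and $L=Mb_n^{-2/\bar\rho}$ in (4.3), we obtain

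$$
\limsup_{n\to\infty}\mathbb P\big(|\hat k-m|\ge Mb_n^{-2/\bar\rho}\big)\le\frac{C\sigma M^{-\bar\rho/2}}{\theta(1-\theta)},
$$

which tends to zero as $M\to\infty$. This is the assertion with $\theta_n$ in place of $\theta$.

Since $|(P_n-Q_n)(f)|\le\sqrt2\|f\|$, the variables $N(P_n-Q_n)$ are bounded by a constant, so (2.2) forces $b_n=O(1)$. The error $|\theta_n-\theta|<1/n$ is therefore absorbed in the stated rate. $\square$

4.3. *Proof of Theorem* 2. Let $\eta=b_n\varepsilon_n$ and cover $\mathcal F$ by $K_n$ brackets of size at most $\eta$, as in Assumption 2. Let $\mathcal G$ be the set of their end points, and put $N_0(\nu)=\max_{g\in\mathcal G}|\nu(g)|$. If $f$ lies in one of these brackets $[l,u]$, then $\mathbb E(u-l)(X_i)\le\eta$ implies

$$
S_I(l)-\eta|I|\le S_I(f)\le S_I(u)+\eta|I|.
$$

Moreover,

$$
\mathbb E[N_0(S_I)^2]\le\sum_{g\in\mathcal G}\mathbb E[S_I(g)^2]\le2K_nA^2|I|^{2H}.
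$$

So (4.2) holds with $\sigma=A(2K_n)^{1/2}$, and $8\eta\le\kappa_nb_n$ for large $n$. With $b=b_n$ and $L=M[b_n^{-1}K_n^{1/2}]^{2/\bar\rho}$, the right side of (4.3) has upper limit at most $CAM^{-\bar\rho/2}/(\theta(1-\theta))$. Let $M\to\infty$. We may again replace $\theta_n$ by $\theta$, because $K_n\ge1$ and $b_n=O(1)$ as before. $\square$

4.4. *Proof of Corollary* 1. Condition (2.2) remains true with $b_n=b$. In the setting of Theorem 1 the claim follows from $a_n\to0$. In the setting of Theorem 2, use the brackets of Section 4.3 with the fixed size $\eta=(1-\gamma)\theta(1-\theta)b/16$. Then $\sigma$ does not depend on $n$, and $8\eta\le\kappa_nb$ for large $n$. Letting $n\to\infty$ and then $L\to\infty$ in (4.3) gives $\hat k-m=O_p(1)$. $\square$
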